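\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\mg}{\mathfrak m}
\newcommand{\rg}{\mathfrak r}
\newcommand{\hg}{\mathfrak h}
\newcommand{\zg}{\mathfrak z}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\vca}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
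\newtheorem{example}[theorem]{Example}

\title{On the moment map for arbitrary varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m$ be the moment map for the action of $\Gl(n)$ on the space of all $n$-dimensional complex algebras. Lauret described the Lie algebras which are critical points of $\|m\|^2$ in terms of the nilpotent ones. We remove the Jacobi identity from this reduction. In an arbitrary variety of algebras, it holds at the level of strata if and only if no nilpotent critical point has a negative entry in its type. The commutative and the anticommutative varieties with this property are classified. Lauret's full description is proved for associative and alternative algebras, and up to isomorphism for Leibniz algebras. It fails for Jordan and Malcev algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

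An $n$-dimensional complex algebra $A=(\CC^n,\mu)$ is a point $\mu$ of $V_n=(\CC^n)^*\otimes(\CC^n)^*\otimes\CC^n$, and two algebras are isomorphic when they lie in the same $\Gl(n)$-orbit. Write $xy=\mu(x,y)=L_xy=R_yx$, and let $\{e_i\}$ be an orthonormal basis of $\CC^n$. Up to a constant factor, the moment map on $\PP V_n$ is $m([\mu])=M_\mu/\|\mu\|^2$, where
\begin{equation}\label{defM}
M_\mu=\sum_i L_{e_i}L_{e_i}^*-\sum_i R_{e_i}^*R_{e_i}-\sum_i L_{e_i}^*L_{e_i}.
\end{equation}
The theory of F. Kirwan \cite{Krw} and L. Ness \cite{Ns} gives the following picture of the functional $F_n=\|m\|^2$ (see \cite{L,ZY}).

\begin{itemize}
\item $[\mu]$ is a critical point exactly when, after rescaling $\mu$, the operator $D=M_\mu+I$ is a derivation. We call $A$ a {\it soliton} if $D\in\Der(A)$, and {\it distinguished} if it is a soliton for some inner product. The zero product is a soliton, with $D=I$.

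\item The negative gradient flow of $F_n$ carries each $[\mu]$ to the class of a soliton. The list of eigenvalues of $D$ at the limit is the {\it type} of $\mu$, and the algebras of a given type form a stratum. (In \cite{L} the list is rescaled to coprime integers.)
\end{itemize}

The main theorem of J. Lauret's paper \cite[Theorem 4.7]{L} reduces the Lie solitons to the nilpotent ones. For a Lie soliton, $D\geq0$, $\Ker D$ is a reductive subalgebra, and $\Ima D$ is the nilradical and is again a soliton. Conversely, suitable reductive extensions of nilpotent solitons are solitons. C. B\"ohm and R. Lafuente \cite{BL} later showed that the stratum of any real Lie algebra is determined by that of its nilradical.

These proofs rest on the fact that multiplications are derivations. Z. Chen, S. Wang and H. Zhang \cite{CWZ} extended Lauret's theorem to symmetric Leibniz algebras, which are the algebras where this fact remains true. For general Leibniz algebras they left open even whether $D\geq0$ \cite[Remark 4.3]{CWZ}. H. Zhang and Z. Yan \cite{ZY} gave a partial description of associative solitons, allowing negative eigenvalues. C. Gorodski, I. Kashuba and M. E. Martin \cite[Section 9]{GKM} asked whether, for a Jordan soliton, $\Ker D$ is a maximal semisimple subalgebra and $D$ is positive on the radical.

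Our aim is to find out what the reduction depends on. A {\it variety} will be a class of algebras defined by polynomial identities. The {\it nilradical} of an algebra is its largest nilpotent ideal, when there is one.

\begin{theorem}\label{main}
For any variety $\vca$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $D\geq0$ for every nilpotent soliton in $\vca$.
\item[(b)] For every soliton in $\vca$ we have $D\geq0$, the ideal $\Ima D$ is the nilradical, and its type is the list of positive eigenvalues of $D$.
\item[(c)] Every $A\in\vca$ has a nilradical $\ngo$, the type of $\ngo$ is positive, and the type of $A$ is obtained from it by adding $\dim A/\ngo$ zeros.
\end{itemize}
They hold for associative, alternative, Leibniz and Poisson algebras. A variety of anticommutative (resp. commutative) algebras satisfies them if and only if it satisfies the Jacobi identity or the identity $(xy)z=-x(yz)$ (resp. $(xy)z=x(yz)$).
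\end{theorem}

This settles the problem in \cite{CWZ} affirmatively. Both questions in \cite{GKM} have a negative answer (Example \ref{neg}).

Theorem \ref{main} finds the stratum of the nilradical of a soliton, but does not say that the nilradical is itself a soliton. We prove this for {\it algebras with triality} (Definition \ref{tri}), a class which contains the Lie, symmetric Leibniz, associative and alternative algebras. Theorems \ref{car} and \ref{exist} give the precise statements.

\begin{theorem}\label{main2}
An algebra with triality is a soliton if and only if its nilradical $\ngo$ is a soliton, $\rg=\ngo^\perp$ is a subalgebra, the ternary derivations attached to $\rg$ remain so after taking adjoints, and the inner product on $\rg$ is given by an explicit trace formula. An associative or alternative algebra is distinguished if and only if its radical is.
\end{theorem}

The nilradical of a Leibniz soliton need not be a critical point for the induced inner product (Example \ref{leibex}). Nevertheless, the following holds, and Theorem \ref{leib} supplies a converse.

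\begin{theorem}\label{main3}
For a Leibniz soliton $A$, $\Ker D$ is a reductive Lie algebra, $L_x^*\in\Der(A)$ for all $x\in\Ker D$, and the nilradical $\Ima D$ is distinguished.
\end{theorem}

In Section \ref{filt} we recall the invariant theory that we need, in the language of filtrations. Algebras with triality are treated in Section \ref{trial}. Section \ref{var} deals with arbitrary varieties, where the role of inner derivations is taken over by a weight filtration. Section \ref{leibniz} is devoted to Leibniz algebras.

\section{Filtrations and the stratification}\label{filt}

The action of $\glg(n)$ on $V_n$ is $X.\mu=X\mu(\cdot,\cdot)-\mu(X\cdot,\cdot)-\mu(\cdot,X\cdot)$, and
\begin{equation}\label{trM}
\tr M_\mu X=\la X.\mu,\mu\ra .
\end{equation}
For subspaces $J,J'$ of $A$ we put $J\circ J'=JJ'+J'J$.

Let $X$ be diagonalizable with real eigenvalues. Vectors, operators and products decompose into eigenvectors for the action of $X$, whose eigenvalues we call {\it degrees}. We say that $X$ {\it splits} the filtration $F^a=\bigoplus_{c\geq a}\Ker(X-cI)$. The eigenvalues $a_1,\dots,a_n$ of $X$ are the {\it weights} of $F$, and we set
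$$
E(F)=\sum_i(a_i-1)^2 .
$$
A filtration invariant under some commuting semisimple operators has a splitting which commutes with them. Every filtration has exactly one hermitian splitting, and this commutes with each normal operator preserving the filtration.

We call $F$, or $X$, {\it multiplicative} if $F^aF^b\subset F^{a+b}$ for all $a,b$, that is, if $\mu$ has no component of negative degree. The component $\mu_0$ of degree zero is then the product of the associated graded algebra, and it is a degeneration of $\mu$.

In each basis the multiplicative diagonal operators form a rational polyhedral cone, and only finitely many cones occur. Any two filtrations are split by operators which are diagonal in a common basis. Hence $E$ has a unique minimizer $K_A$ among the multiplicative filtrations. It has rational weights and is $\Aut(A)$-invariant. If $X$ splits $K_A$, then $X-I$ is Kempf's optimal destabilizing direction for $\mu$. The stratification by optimal directions coincides with the one defined by the flow \cite{Krw,Ns}, so {\it the type of $A$ is the list of weights of $K_A$}.

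Let $G_X$ be the connected reductive group with Lie algebra
$$
\ggo_X=\{Y:[Y,X]=0,\ \tr(X-I)Y=0\}.
$$
The next lemma is a standard part of the theory in \cite{Krw,Ns}.

\begin{lemma}\label{K}
Let $X$ split $K_A$ and let $\mu_0$ be the component of $\mu$ of degree zero.
\begin{itemize}
\item[(i)] If $Y$ commutes with $X$ and is multiplicative for $\mu_0$, then $\tr(X-I)Y\geq0$. Moreover $\tr(I-X)=E(K_A)$, which is positive if $\mu\ne0$.
\item[(ii)] Each point of the closed orbit in $\overline{G_X.\mu_0}$ is, for some inner product, a soliton with $D=X$.
\item[(iii)] If $Y$ is hermitian and multiplicative for $\mu$, then $\tr M_\mu Y\geq0$, with equality if and only if $Y\in\Der(A)$.
\item[(iv)] If $A$ is a soliton then $D$ splits $K_A$, and $\la Dx,x\ra\geq\|x\|^2$ whenever $L_x=R_x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The operator $X+\epsilon Y$ is multiplicative for $\mu$ when $\epsilon>0$ is small, which gives the inequality. Taking $Y=\pm X$ we get $\tr(X-I)X=0$. Finally, $I$ is multiplicative only for $\mu=0$.

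(ii). We may assume that $\mu\neq0$ and $X$ is hermitian. If $0\in\overline{G_X.\mu_0}$, the Hilbert--Mumford criterion gives $Y\in\ggo_X$ for which $\mu_0$ has only positive degrees, and $Y+\epsilon I$ contradicts (i). So a vector $\lambda$ of minimal norm in the closed orbit is nonzero. The operator $M_\lambda$ commutes with $X$ and is orthogonal to $\ggo_X$. Thus $M_\lambda=c(X-I)$, and $c>0$ by taking traces. It remains to rescale the inner product.

(iii). This follows from (\ref{trM}).

(iv). For $Y$ as in (iii), $\|Y-I\|^2\geq\|D-I\|^2+2\tr M_\mu(Y-D)\geq\|D-I\|^2$. If $L_x=R_x=0$ then $\la M_\mu x,x\ra\geq0$ by (\ref{defM}).
\end{proof}

We shall use the following theorem of G. Kempf, stated here for the groups $G_D$.

\begin{theorem}\cite[Theorem 3.4]{Km}\label{kempf}
Suppose that $G_D.\lambda$ is not closed, and let $O$ be the closed orbit in its closure. For a one-parameter subgroup $t^X$ of $G_D$ with $\lim_{t\to0}t^X.\lambda\in O$, let $\alpha(X)$ be the least order of vanishing at $t=0$ of $f(t^X.\lambda)$, over all polynomials $f$ vanishing on $O$. Then $\alpha(X)/(\tr X^2)^{1/2}$ attains its maximum. The indivisible maximizers are precisely the splittings, commuting with $D$, of a single filtration $F$.
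\end{theorem}

By uniqueness, $F$ is invariant under the automorphisms, and so under the derivations, of $\lambda$ which commute with $D$.

\begin{lemma}\label{nilrad}
Suppose that $J\circ J'$ is an ideal for all ideals $J,J'$ of $A$. Then $A$ has a nilradical $\ngo$, and $\tr L_zT=\tr R_zT=0$ for every $z\in\ngo$ and every operator $T$ preserving all ideals.
\end{lemma}

\begin{proof}
Fix a maximal chain of ideals $A=J_0\supset\dots\supset J_s=0$. It suffices to show that an ideal $J$ is nilpotent if and only if $J\circ J_i\subset J_{i+1}$ for all $i$. If these inclusions hold, then any product of $2^s$ elements of $J$ vanishes. If one fails, then $J_i=J\circ J_i+J_{i+1}$, and iterating this equality shows that $J$ is not nilpotent.
\end{proof}

\section{The moment map for algebras with triality}\label{trial}

A triple $\tau=(T_0,T_1,T_2)\in\glg(n)^3$ acts on $V_n$ by
$$
\tau.\mu=T_0\mu(\cdot,\cdot)-\mu(T_1\cdot,\cdot)-\mu(\cdot,T_2\cdot),
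$$
with adjoint $\tau^*=(T_0^*,T_1^*,T_2^*)$. It is called a {\it ternary derivation} of $\mu$ if $\tau.\mu=0$. Write $M_\mu=P_0-P_1-P_2$ for the three sums in (\ref{defM}), and note that also $P_0=\sum R_{e_i}R_{e_i}^*$. Then
\begin{equation}\label{trP}
\la\tau.\mu,\mu\ra=\tr P_0T_0-\tr P_1T_1-\tr P_2T_2 .
\end{equation}
Part (ii) below extends \cite[Lemma 3.1]{L}, which concerns a single triple $(T,T,T)$.

\begin{lemma}\label{boch}
\begin{itemize}
\item[(i)] If $\tau.\mu=\tau^*.\mu=0$, then $P_i$ commutes with $T_i$ and $T_i^*$.
\item[(ii)] Let $\tau^k=(T^k_0,T^k_1,T^k_2)$ be ternary derivations such that $\Gamma=\sum_k[T_i^k,T_i^{k*}]$ does not depend on $i$. Then $\tr M_\mu\Gamma=\sum_k\|\tau^{k*}.\mu\|^2$. If $\mu$ is a soliton and $[D,T_0^k]=aT_0^k$ for all $k$, this number equals $a\sum_k\|T_0^k\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply (\ref{trP}) to $\la[\tau,\sigma].\mu,\mu\ra=0$, which holds for all $\sigma\in\glg(n)^3$. For (ii), apply it to $\la[\tau^k,\tau^{k*}].\mu,\mu\ra=\|\tau^{k*}.\mu\|^2$, and use $\tr M_\mu[T,T^*]=\tr[D,T]T^*$.
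\end{proof}

In particular, a soliton has no derivation of negative $D$-degree, and the Lie algebra $\Der(A)^D$ of derivations commuting with $D$ is self-adjoint.

\begin{definition}\label{tri}
An algebra has {\it triality} if there are $r\times2$ matrices $Q_0,Q_1,Q_2$ of rank $2$, with $Q_0^*Q_0=Q_1^*Q_1=Q_2^*Q_2$, such that for all $x$ and $k=1,\dots,r$ the operators
$$
T_i^k(x)=(Q_i)_{k1}L_x+(Q_i)_{k2}R_x,\qquad i=0,1,2,
$$
form a ternary derivation $\tau^k(x)$.
\end{definition}

In that case $\Gamma_x=\sum_k[T_i^k(x),T_i^k(x)^*]$ does not depend on $i$. For each $i$, the $T^k_i(x)$ have the same span as $L_x,R_x$. For $i=0$ this shows that Lemma \ref{nilrad} applies.

\begin{example}\label{extri}
With $L=L_x$ and $R=R_x$, we may take the following triples.
$$
\begin{array}{ll}
\mbox{Lie, symmetric Leibniz:} & (L,L,L),\ (R,R,R);\\
\mbox{associative, alternative:} & (L,L+R,-L),\ (R,-R,L+R),\ (L+R,L,R);\\
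(xy)z=-x(yz): & (L,-L,0),\ (R,0,-R),\ (0,R,L);\\
\mbox{commutative with Jacobi:} & (L,-L,-L),\ (R,-R,-R).
\end{array}
$$
The second line consists of the two linearized alternative laws and their sum. It is the classical principle of local triality.
\end{example}

Let $A=\rg\oplus\mg$ be an orthogonal decomposition of any algebra into a subalgebra $\rg$ and an ideal $\mg$, and let $\{a_j\}$ be an orthonormal basis of $\rg$. We put
$$
\Theta=\sum_j[L_{a_j},L_{a_j}^*]+[R_{a_j},R_{a_j}^*],
$$
and for $x,y\in\rg$,
$$
q(x,y)=\tfrac12\tr\,(L_xL_y^*+R_xR_y^*)|_\rg+\tr\,(L_xL_y^*+R_xR_y^*)|_\mg .
$$
It follows from (\ref{defM}) that
\begin{equation}\label{restr}
\la M_\mu z,w\ra=\la(M_\mg+\Theta)z,w\ra,\qquad z,w\in\mg .
\end{equation}

\begin{proposition}\label{block}
Suppose that $A=\rg\oplus\mg$ has triality, that $\mg$ is nilpotent, and that $\tau^k(x)^*.\mu=0$ for all $x\in\rg$ and all $k$. Then the unital associative algebra $\mathcal R$ generated by the $L_x,R_x$, $x\in\rg$, is self-adjoint and commutes with $M_\mu$. Moreover, $M_\mu$ preserves $\rg$ and $\mg$, and
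$$
M_\mu|_\mg=M_\mg,\qquad \la M_\mu x,y\ra=-q(x,y)\quad(x,y\in\rg).
$$
\end{proposition}

\begin{proof}
The orthogonal projection $p$ onto $\rg$ commutes with $\mathcal R$ and $\mathcal R^*$. Thus $\mu'=\mu(p\cdot,\cdot)$ and $\mu''=\mu(\cdot,p\cdot)$ are, like $\mu$, annihilated by the $\tau^k(x)$ and $\tau^k(x)^*$, $x\in\rg$. By Lemma \ref{boch} (i), all the operators $P_i$ of these three products commute with $\mathcal R$. Hence so do $M_\mu$ and
$$
\Theta=P_0(\mu')-P_2(\mu')+P_0(\mu'')-P_1(\mu'').
$$
Since $\tr\Theta[T,T^*]=0$ for $T\in\mathcal R$, we get $\tr\Theta^2=0$, that is, $\Theta=0$.

Let $\ell$ run through the left multiplications by the $L_{a_j},R_{a_j}$ on $\glg(n)$, and let $\Pi$ be the orthogonal projection of $\glg(n)$ onto the $\ell$-invariant subspace $\mathcal R$. Then
$$
0=\sum\tr\Pi[\ell,\ell^*]=\sum\|\Pi\ell(1-\Pi)\|^2 .
$$
So each $\ell^*$ preserves $\mathcal R$. As $I\in\mathcal R$, the algebra $\mathcal R$ is self-adjoint.

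For all $y,z\in A$ we have $\la(P_1+P_2)z,y\ra=\tr(L_zL_y^*+R_zR_y^*)$. By Lemma \ref{nilrad} this vanishes for $z\in\mg$, $y\in\rg$. The operator $P_0$ also preserves $\rg$ and $\mg$, because in an adapted orthonormal basis each $e_ie_j$ lies in $\rg$ or in $\mg$. Now (\ref{restr}) gives $M_\mu|_\mg=M_\mg$. Finally, $\Theta|_\rg=0$ says that $2P_0=P_1+P_2$ for the algebra $\rg$. Hence $\la P_0x,y\ra=\frac12\tr(L_xL_y^*+R_xR_y^*)|_\rg$ for $x,y\in\rg$, and the last formula follows.
\end{proof}

For Lie algebras, the next result is Lauret's theorem.

\begin{theorem}\label{car}
An algebra $A$ with triality and nilradical $\ngo$ is a soliton if and only if
\begin{itemize}
\item[(i)] $\ngo$ is a soliton;
\item[(ii)] $\rg=\ngo^\perp$ is a subalgebra, and each $\tau^k(x)^*$, $x\in\rg$, is a ternary derivation;
\item[(iii)] $\la x,y\ra=q(x,y)$ for all $x,y\in\rg$.
\end{itemize}
In that case $D$ vanishes on $\rg$, and $D|_\ngo=M_\ngo+I$ is positive definite. Furthermore, $A$ is completely reducible under the $L_x,R_x$, $x\in\rg$. In particular, $\rg$ is a direct sum of simple ideals and an ideal with zero product.
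\end{theorem}

\begin{proof}
Let $A$ be a soliton and let $Dx=ax$, $x\ne0$. Then $[D,T^k_0(x)]=aT^k_0(x)$, so by Lemma \ref{boch} (ii)
$$
a\sum_k\|T_0^k(x)\|^2=\sum_k\|\tau^k(x)^*.\mu\|^2 .
$$
If $a<0$ then $L_x=R_x=0$, contrary to Lemma \ref{K} (iv). Thus $D\geq0$, and Proposition \ref{block} applies to $\rg=\Ker D$, $\mg=\Ima D$. For $x\in\ngo\cap\rg$ we have $L_x^*,R_x^*\in\mathcal R$. Lemma \ref{nilrad} then gives $L_x=R_x=0$, and so $x=0$. Therefore $\mg=\ngo$, and all the assertions follow from the proposition.

Conversely, assume (i)--(iii). By the proposition, $M_\mu+I$ vanishes on $\rg$, is a derivation of $\ngo$, and commutes with $\mathcal R$. Hence it is a derivation of $A$.
\end{proof}

We now eliminate the inner product. The proof combines M. Jablonski's idea of detecting an orbit along a subvariety \cite{J2} with the tangent space argument of R. Richardson \cite{R}.

\begin{theorem}\label{exist}
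An algebra $A$ with triality is distinguished if and only if its nilradical $\ngo$ is distinguished and has a complementary subalgebra $\rg$ such that $A$ is completely reducible under the $L_x,R_x$, $x\in\rg$.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{car}. For sufficiency, let $\{x_j\}$ be a basis of $\rg$. A completely reducible finite family of operators $T$ satisfies $\sum[T,T^*]=0$ for some inner product \cite{KN,Kg}. We may thus choose an inner product with $\rg\perp\ngo$ and $\sum_j\Gamma_{x_j}=0$. By Lemma \ref{boch} (ii), condition (ii) of Theorem \ref{car} holds. We shall arrange (i) and (iii) without changing the adjoints of the elements of $\mathcal R$.

Let $\lambda$ be the product of $\ngo$. For (i) we may assume $\lambda\ne0$. Let $\hg\subset\glg(\ngo)^3$ be the Lie algebra generated by the restrictions of the $\tau^k(x),\tau^k(x)^*$, $x\in\rg$, and let $V^\hg\ni\lambda$ be the space of products on $\ngo$ annihilated by $\hg$. Let $\zg$ be the commutant of $\mathcal R$ in $\glg(\ngo)$. Its group of units $Z$ preserves $V^\hg$.

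By Lemma \ref{boch} (i), $M_{\lambda'}\in\zg$ for all $\lambda'\in V^\hg$. The gradient at $[\lambda']$ is a multiple of the projection of $M_{\lambda'}.\lambda'$, so the flow starting at $[\lambda]$ stays in $Z.[\lambda]$. On a distinguished orbit the limit points of the flow belong to the orbit \cite[Theorem 5.1]{J1}. So there is a soliton in $\overline{Z.\lambda}\cap\Gl(\ngo).\lambda$.

For $\lambda'\in V^\hg$, the map $\sigma\mapsto\sigma.\lambda'$ on $\glg(\ngo)^3$ is $\hg$-equivariant. As $\hg$ is self-adjoint, this map commutes with the orthogonal projections onto the invariants. The projection of $(Y,Y,Y)$ is $(\bar Y,\bar Y,\bar Y)$, where $\bar Y$ is the projection of $Y$ onto $\zg$. Hence $\glg(\ngo).\lambda'\cap V^\hg=\zg.\lambda'$. The $Z$-orbits in $\Gl(\ngo).\lambda\cap V^\hg$ are therefore open, and so closed, in this set. Thus $g.\lambda$ is a soliton for some $g\in Z$, and the inner product $\la g\cdot,g\cdot\ra$ on $\ngo$ achieves (i).

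The form $q=-\la M_\mu\cdot,\cdot\ra$ is positive definite on $\rg$, since the annihilator of $A$ lies in $\ngo$. We take it as the new inner product on $\rg$. As $M_\mu$ commutes with $\mathcal R$, this changes neither the adjoints in $\mathcal R$ nor $q$, and (iii) holds.
\end{proof}

\begin{corollary}
An associative or alternative algebra is distinguished if and only if its radical is distinguished.
\end{corollary}

\begin{proof}
The radical is nilpotent and has a complementary semisimple subalgebra \cite[Chapter III]{S2}. The bimodules of a semisimple alternative algebra are completely reducible \cite{S1}.
\end{proof}

\section{Critical points in an arbitrary variety}\label{var}

Until the end of the proof of the equivalences in Theorem \ref{main}, $\vca$ is a variety satisfying (a). Identities and nilpotency pass to degenerations. So by Lemma \ref{K} (ii), $K_A$ has nonnegative weights for every nilpotent $A\in\vca$, and hence consists of ideals. The notation $C\ltimes B$ stands for a vector space direct sum of a subalgebra $C$ and an ideal $B$.

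\begin{lemma}\label{copies}
If $C\ltimes B\in\vca$ is nilpotent, then $C\circ K_B^a\subset K_B^a$ for all $a$.
\end{lemma}

\begin{proof}
Let $E'$ be the minimum of $E$ on the $C$-invariant multiplicative filtrations of $B$. It is attained, as in Section \ref{filt}. The algebra $A_m=C\ltimes B^{\oplus m}$ embeds in $(C\ltimes B)^{\oplus m}$, so it is nilpotent and lies in $\vca$. Thus $K_{A_m}$ induces a $C$-invariant multiplicative filtration on each $B^{\oplus j}/B^{\oplus(j-1)}\simeq B$, whence $E(K_{A_m})\geq mE'$.

On the other hand, take $K_B$ on each copy of $B$ and give $C$ the weight $-c$. This filtration is multiplicative for a large $c$ independent of $m$. Therefore
$$
mE'\leq mE(K_B)+(c+1)^2\dim C
$$
for all $m$. So $E'=E(K_B)$, and the uniqueness of $K_B$ finishes the proof.
\end{proof}

The next lemma says that $\vca$ is a $2$-variety in the sense of \cite{Zw}.

\begin{lemma}\label{two}
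Modulo the identities of $\vca$, both $x(uv)$ and $(uv)x$ are linear combinations of the eight multilinear monomials in $x,u,v$ in which $x$ is first multiplied by $u$ or $v$.
\end{lemma}

\begin{proof}
We may assume that $uv=0$ is not an identity. Divide the free algebra of $\vca$ on $x,u,v$ by the span of the monomials which repeat a letter or contain one of $xu,ux,xv,vx$. The quotient is a nilpotent algebra $\CC x\ltimes B$ with $B=B_1\oplus B_2\oplus B_3$, where $B_1$ is spanned by $u,v$, $B_2$ is spanned by $uv,vu$, and $B_3=x\circ B_2$. We must show that $B_3=0$.

Make the $B_i$ orthogonal and $u,v$ orthonormal. If $\dim B_2=2$, let $uv,vu$ be orthogonal of square norm $\frac15$. Then $B$ is a soliton, with $D=\frac35,\frac65,1$ on $B_1,B_2,B_3$. Otherwise $uv=\pm vu$, and $\|uv\|^2=\frac16$ gives a soliton with $D=\frac23,\frac43,1$. In both cases $B_2$ is a member of $K_B$. By Lemma \ref{copies}, $B_3\subset B_2$, and so $B_3=0$.
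\end{proof}

Consequently, Lemma \ref{nilrad} applies to every algebra in $\vca$.

Let $B$ be an ideal of $A\in\vca$ and let $U\subset A$ be a subspace. A filtration $W$ of $B$ is {\it admissible} if $U\circ W^a\subset W^{a+1}$ for all $a$. If there is one, then, as in Section \ref{filt}, a unique one minimizes the sum of the squares of the weights. We call it the {\it weight filtration} of $U$ on $B$, and we write $W$ both for it and for a splitting. It is Kempf's optimal filtration for a nilpotent family of matrices under conjugation; compare \cite{HKKP}. The key point of this section is that it respects the product.

\begin{proposition}\label{weight}
\begin{itemize}
\item[(i)] Let $X\in\glg(B)$ be diagonalizable with real eigenvalues, and suppose that all the $L_x|_B,R_x|_B$, $x\in U$, have $X$-degree $d$. Then the weight filtration is $X$-invariant, and $\tr XW=d\tr W^2$ for any splitting $W$ commuting with $X$. In particular, $\tr W=0$.
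\item[(ii)] The weight filtration is multiplicative.
\end{itemize}
\end{proposition}

\begin{proof}
(i). The maps $e^{tX}$ permute the admissible filtrations, so they fix the minimizer. The operator $W+\epsilon(X-dW)$ is admissible for all small $\epsilon$ of either sign, so $\tr W(X-dW)=0$. For the last assertion take $X=I$.

(ii). Suppose that the lowest $W$-degree in the product of $B$ is $-c<0$. Then $W-cI$ is multiplicative, and the associated graded algebra $\bar B$ has a nonzero product.

Let $C_k$ be the span of the products of $k$ elements of $U$. By Lemma \ref{two} and induction, $C_k\circ W^a\subset W^{a+k}$. The subalgebra $C=\bigoplus_{k\geq1}C_ks^k$ of $A[s]$ acts on $B$ through $s\mapsto1$. The resulting algebra $C\ltimes B$ embeds in $C\times A$, so it satisfies the identities of $\vca$. We divide by the $C_ks^k$ with $k$ large, which act trivially, so that $C$ becomes finite-dimensional.

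The grading of $C$ and $W-cI$ define a multiplicative filtration of $C\ltimes B$. Its graded algebra is $C\ltimes\bar B\in\vca$, in which $U=C_1$ acts on $\bar B$ by the components of $W$-degree $1$ of the $L_x,R_x$. Now put
$$
B'=\bar Bt\oplus\bar Bt^2,\qquad C\ltimes B'\subset(C\ltimes\bar B)\otimes\CC[t]/(t^3).
$$
This algebra lies in $\vca$. It is nilpotent, being positively graded once $t$ is given a large degree. By Lemma \ref{copies}, $K_{B'}$ is invariant under $U$.

Since $K_{B'}$ is $\Aut(B')$-invariant, it has a splitting $X=X_1\oplus X_2$ with $[X_i,W]=0$. The invariance under $U$ implies that $W+\epsilon X_i$ is admissible on $B$ for small $\epsilon>0$. Hence $\tr X_iW\geq0$. On the other hand, $W-cI$, acting on both copies of $\bar B$, is a derivation of $B'$. Lemma \ref{K} (i) and $\tr W=0$ give
$$
0=\tr(X-I)(W-cI)=\tr X_1W+\tr X_2W+cE(K_{B'})>0,
$$
a contradiction.
\end{proof}

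\begin{proposition}\label{ideals}
If $B$ is an ideal of $A\in\vca$, then every $K_B^a$ is an ideal of $A$.
\end{proposition}

\begin{proof}
Let $X$ split $K_B$, and suppose that the lowest $X$-degree occurring in the $L_x|_B,R_x|_B$, $x\in A$, is $-b<0$. Consider $A\ltimes B=\{(x,x+y):x\in A,\ y\in B\}\subset A\times A$. The operator $(-bI)\oplus X$ is multiplicative for it. In the graded algebra, the copy $U$ of $A$ acts on the graded algebra $\bar B$ of $B$ by operators of degree $-b$, not all zero. Thus $-X/b$ is admissible, and the weight filtration $W$ of $U$ on $\bar B$ exists and is nonzero. By Proposition \ref{weight} it is multiplicative for $\bar B$, and $\tr(X-I)W=-b\tr W^2<0$. This contradicts Lemma \ref{K} (i).
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{main}]
Each of (b) and (c) implies (a). Assume (a), and let $A\in\vca$ have nilradical $\ngo$. By Proposition \ref{ideals}, $K_A$ consists of ideals. It therefore stays multiplicative when its negative weights are replaced by $0$. This would decrease $E$, so there are no negative weights. The same holds for $K_\ngo$.

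For $a>0$, $K_A^a$ is a nilpotent ideal and so lies in $\ngo$. Hence $E(K_A)\geq E(K_\ngo)+\dim A/\ngo$. By Proposition \ref{ideals}, the extension of $K_\ngo$ by the weight $0$ is multiplicative for $A$, and it attains this bound. Thus
\begin{equation}\label{ext}
K_A^a=K_\ngo^a\quad(a>0),\qquad K_A^a=A\quad(a\leq0).
\end{equation}
Both (b) and (c) will follow once we know that $K_\ngo$ has no zero weight.

By Lemma \ref{K} (ii) we may assume for this that $\ngo$ is a soliton. Suppose that $U=\Ker D\neq0$. As $\ngo$ is nilpotent, $U$ has a weight filtration on $\ngo$. Let $W$ be its hermitian splitting and $p$ the orthogonal projection onto $U$. By Proposition \ref{weight} (i), $W$ commutes with $D$ and
$$
\tr(D-I)W=0,\qquad \tr pW=0.
$$
The first equation, with Proposition \ref{weight} (ii) and Lemma \ref{K} (iii), shows that $W$ is a derivation. The second gives an eigenvector $x\in U$ of $W$ with eigenvalue $w\leq0$. Then $L_x$ and $R_x$ have $W$-degree $w$, so they vanish by admissibility. This contradicts Lemma \ref{K} (iv).
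\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{main}]
The varieties in Example \ref{extri} satisfy (a) by Theorem \ref{car}. Leibniz algebras do so by Proposition \ref{leibpos} below.

A Poisson algebra is regarded as an algebra with product $xy=x\cdot y+\{x,y\}$. Let $x$ be an eigenvector of negative degree in a Poisson soliton. The derivation $\{x,\cdot\}$ has negative degree, so it vanishes. Then $T=L_x=R_x$ satisfies $T(yz)=(Ty)z=y(Tz)$. Lemma \ref{boch} (ii), applied to $(T,T,0)$, $(T,0,T)$, $(0,T,-T)$, gives $T=0$, contrary to Lemma \ref{K} (iv).

Finally, let $\vca$ be commutative or anticommutative and satisfy (a). By Lemma \ref{two}, it satisfies a nontrivial linear relation among $(xy)z,(yz)x,(zx)y$. In the free commutative or anticommutative algebra, these monomials span a sum of two irreducible $S_3$-modules, of dimensions $1$ and $2$. One of the two must vanish in $\vca$. The first gives the Jacobi identity, and the second gives $(xy)z=(yz)x$. All four resulting varieties are covered by Example \ref{extri}.
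\end{proof}

\begin{example}\label{neg}
In the following algebras the given basis is orthonormal, and any product of four elements is zero.

(i) Consider the commutative algebra with basis $x,u_i,y_i,z_i$, $1\leq i\leq m$, and products $u_i^2=\alpha y_i$, $xy_i=\beta z_i$. It is a nilpotent Jordan algebra. The operator $M_\mu$ is diagonal, with entries $-2m\beta^2$, $-2\alpha^2$, $\alpha^2-2\beta^2$, $2\beta^2$. For $m=10$, $\alpha^2=\frac{13}{59}$, $\beta^2=\frac3{59}$, we get a soliton with $D=\frac1{59}(-1,33,66,65)$. For $m=9$, $\alpha^2=\frac29$, $\beta^2=\frac1{18}$, we get one with $D=\frac19(0,5,10,10)$. This answers the two questions of \cite{GKM} quoted in the introduction.

(ii) Consider the anticommutative algebra with basis $x,u_i,v_i,y_i,z_i$, $1\leq i\leq 6$, and products $u_iv_i=\alpha y_i$, $xy_i=\beta z_i$. It is a Malcev algebra. For $\alpha^2=\frac9{46}$, $\beta^2=\frac2{23}$, it is a soliton with $D=\frac1{23}(-1,14,14,28,27)$. So the nonnegativity in \cite[Theorem 3.5]{L}, stated there for all skew-symmetric algebras, does require the Jacobi identity used in its proof.
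\end{example}

\begin{example}\label{notsuff}
The conclusion of Lemma \ref{two} does not imply (a). It holds in the variety where the cyclic sums of $(xy)z$ and of $x(yz)$ both vanish. This variety contains the nilpotent algebra $\CC x\ltimes B$, where $B$ has basis $k,u,w,y,p,q$ and
$$
ku=y,\quad wk=p,\quad kw=q,\quad ux=w,\quad yx=-p,\quad xy=-q.
$$
Let this basis of $B$ be orthogonal, with square norms $1,1,1,\frac3{13},\frac2{13},\frac2{13}$. Then $B$ is a soliton with $D=\frac1{13}(6,10,9,16,15,15)$. Since $ux=w$, the conclusion of Lemma \ref{copies} fails.
\end{example}

\section{Leibniz algebras and closed orbits}\label{leibniz}

In a Leibniz algebra every $L_x$ is a derivation. It follows that
\begin{equation}\label{leibid}
R_x(yz)=y(R_xz)-z(R_xy),\qquad ((L_x+R_x)y)z=0,\qquad R_x(L_x+R_x)=0,
\end{equation}
and that $[L_x,L_y]=L_{xy}$ and $[L_x,R_y]=R_{xy}$. The right multiplications are controlled by the following device.

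Let $T$ be an operator with $T^2=0$. Put $N_1=\Ima T$, $N_{-1}=(\Ker T)^\perp$ and $N_0=(N_{-1}\oplus N_1)^\perp$, and let $H$ act on $N_i$ as the scalar $i$. Then $T$ maps $N_{-1}$ isomorphically onto $N_1$. Hence $[H,T]=2T$, and
\begin{equation}\label{trH}
\tr YH=d\rank T\qquad\mbox{if $Y$ is hermitian and } [Y,T]=dT .
\end{equation}

\begin{lemma}\label{anti}
$H$ is multiplicative for every product which satisfies $(Ty)z=0$ and $T(yz)=y(Tz)-z(Ty)$ for all $y,z$.
\end{lemma}

\begin{proof}
Products with left factor in $\Ima T$ vanish, and $\Ker T$ is a subalgebra. We have $y(Tz)\in\Ker T$ for all $y$, and $y(Tz)=T(yz)\in\Ima T$ for $y\in\Ker T$.
\end{proof}

\begin{proposition}\label{leibpos}
Let $A$ be a Leibniz soliton. Then $D\geq0$, $\rg=\Ker D$ is a reductive Lie algebra spanned by elements $x$ with $L_x$ semisimple, and $L_x^*\in\Der(A)$ for all $x\in\rg$.
\end{proposition}

\begin{proof}
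We claim that if $Dx=ax$ with $a\leq0$ and $L_x=0$, then $x=0$. By (\ref{leibid}), Lemma \ref{anti} applies to $T=R_x$. Lemma \ref{K} (iii) and (\ref{trH}) give $0\leq\tr M_\mu H=a\rank T\leq0$, so $H$ is a derivation. For $y\in N_{-1}$, the vector $Ty=yx$ then lies both in $N_{-1}\oplus N_0$ and in $N_1$. Thus $T=0$, and $x=0$ by Lemma \ref{K} (iv).

There are no derivations of negative degree, so the claim yields $D\geq0$. It also shows that $x\mapsto L_x$ embeds $\rg$ as an ideal of the self-adjoint Lie algebra $\Der(A)^D$. The remaining assertions follow.
\end{proof}

Thus conditions (b) and (c) and formula (\ref{ext}) hold for Leibniz algebras. The next result completes the proof of Theorem \ref{main3}.

\begin{proposition}\label{leibnil}
The nilradical $\ngo$ of a Leibniz soliton $A$ is, for some inner product, a soliton with derivation $D|_\ngo$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the product of $\ngo$, write $D$ also for $D|_\ngo$, and let $G=G_D\subset\Gl(\ngo)$. By (\ref{ext}), $D$ splits $K_\ngo$. So by Lemma \ref{K} (ii) it suffices to prove that $G.\lambda$ is closed. Suppose not, and take $O$ and $F$ as in Theorem \ref{kempf}. The filtration $F$ is invariant under $L_x$ for all $x\in\rg$. We claim that it is also invariant under $R_x$.

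Granting this, the extension of $F$ by the weight $0$ on $\rg$ is multiplicative for $A$. Its hermitian splitting $X$ commutes with $D$, and $X|_\ngo\in\ggo_D$. Thus $\tr M_\mu X=0$, and $X$ is a derivation. Hence $\lambda=\lim t^X.\lambda\in O$, a contradiction.

To prove the claim, we may assume that $L=L_x|_\ngo$ is semisimple. It commutes with $R=R_x|_\ngo$, because $xx=0$.

\smallskip\noindent{\it Step 1: choice of a splitting.} Let $X$ split $F$ and commute with $D$ and $L$. Write
$$
\lambda=\lambda_0+\nu+(\mbox{terms of degree}>j),
$$
where $\lambda_0\in O$ has degree $0$ and $\nu\ne0$ has degree $j>0$. Suppose that $\nu=Y.\lambda_0$ with $Y\in\ggo_D$. We may take $Y$ of degree $j$ and commuting with $L$, since $L$ is semisimple and annihilates $\lambda_0$ and $\nu$. Replacing $X$ by $e^YXe^{-Y}$ then increases $j$. After finitely many such steps $\nu$ is not tangent to $O$, and so $\alpha(X)=j$.

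\smallskip\noindent{\it Step 2: a derivation of $\lambda_0$.} From now on juxtaposition denotes $\lambda_0$. Suppose that the lowest component $T\neq0$ of $R$ has degree $-b<0$. It commutes with $D$ and $L$. The lowest terms of (\ref{leibid}) show that $T^2=0$ and that $\lambda_0$ satisfies the hypotheses of Lemma \ref{anti}.

Choose an inner product for which $\lambda_0$ is a soliton with derivation $D$. The commuting semisimple elements $X,L$ of the self-adjoint algebra $\Der(\lambda_0)^D$ can be conjugated into a self-adjoint Cartan subalgebra. So we may assume that they are normal. The operator $H$ attached to $T$ then commutes with $D$, $X$ and $L$, and by (\ref{trH})
$$
\tr(D-I)H=0,\qquad \tr XH=-b\rank T<0 .
$$
Therefore $H\in\ggo_D$, and $H\in\Der(\lambda_0)$ by Lemma \ref{K} (iii).

\smallskip\noindent{\it Step 3: $\nu$ may be assumed to have no negative $H$-degree.} Let $S$ and $R'$ be the components of $L+R$ and $R$ of $X$-degree $j-b$. Then $S=R'+\delta L$, where $\delta=1$ if $j=b$ and $\delta=0$ otherwise. In $X$-degree $j-b$, the first two identities in (\ref{leibid}) read
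\begin{gather}
T\nu(y,z)+R'(yz)=\nu(y,Tz)-\nu(z,Ty)+y(R'z)-z(R'y),\label{e1}\\
\nu(Ty,z)+(Sy)z=0.\label{e2}
\end{gather}
Let $Y\in\ggo_D$ have $X$-degree $j$. Applying $e^Y$ to $\lambda,L,R$ replaces $\nu$ by $\nu+Y.\lambda_0$, adds $[Y,T]$ to $S$ and $R'$, and preserves (\ref{e1}) and (\ref{e2}).

We indicate $H$-degrees by superscripts. Since $T:N_{-1}\to N_1$ is bijective, we can choose the blocks $N_1\to N_0$, $N_0\to N_{-1}$ and $N_1\to N_{-1}$ of $Y$ so that afterwards
$$
S^{(1)}=0,\qquad S^{(0)}|_{N_{-1}}=0 .
$$
Taking $y\in N_{-1}$ in (\ref{e2}), we now get $\nu^{(w)}(N_1,\cdot)=0$ for all $w<0$. In particular $\nu^{(-3)}=0$. Since $R'^{(1)}=0$, equation (\ref{e1}) shows that the product $\nu^{(-1)}$ satisfies the hypotheses of Lemma \ref{anti}. So $\nu^{(-1)}=0$.

It remains to consider $\nu^{(-2)}(y,Tz)$ for $y\in N_0$, $z\in N_{-1}$. The spaces $N_0$ and $N_{-1}$ anticommute, because $yz+zy\in N_{-1}\cap\Ker T$. Also $R'^{(0)}=-\delta L$ on $N_{-1}$, and $Ty=0$. Hence (\ref{e1}) and (\ref{e2}) give
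\begin{align*}
\nu^{(-2)}(y,Tz)&=-\delta L(yz)+\delta y(Lz)+z(R'^{(0)}y)\\
&=-\delta(Ly)z-(R'^{(0)}y)z=-(S^{(0)}y)z=0 .
\end{align*}

\smallskip\noindent{\it Step 4.} Let $\epsilon>0$ be small and rational. With respect to $X+\epsilon H\in\ggo_D$, the product $\lambda_0$ has degree $0$ and $e^Y.\lambda-\lambda_0$ has only degrees $\geq j$. But $\tr(X+\epsilon H)^2<\tr X^2$. The maximum in Theorem \ref{kempf} is the same for $\lambda$ and $e^Y.\lambda$, so this contradicts the optimality of $X$. The claim is proved.
\end{proof}

\begin{theorem}\label{leib}
A Leibniz algebra $A$ with nilradical $\ngo$ is distinguished if and only if $A=\rg\ltimes\ngo$ for a subalgebra $\rg$ such that
\begin{itemize}
\item[(i)] for some inner product, $\ngo$ is a soliton whose derivation $D$ commutes with the action $\rho=(L,R):\rg\to\glg(\ngo)^2$;
\item[(ii)] $\rho$ has a closed orbit under the group $\Aut(\ngo)^D$ of automorphisms commuting with $D$.
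\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ be a soliton. Then (i) holds by Proposition \ref{leibnil}. The group $\Aut(\ngo)^D$ is reductive, so for (ii) it suffices to show that each limit $\lim_{t\to0}t^X.\rho$ along a one-parameter subgroup lies in the orbit of $\rho$. The operator $0\oplus X$ is multiplicative for $A$, and $\tr(D-I)X=0$ by Lemma \ref{K} (i). So the hermitian splitting $0\oplus X'$ of the same filtration is a derivation of $A$. The map of $\ngo$ which sends the eigenspaces of $X$ to those of $X'$ and induces the identity on the graded space belongs to $\Aut(\ngo)^D$. It carries the limit to $\rho$.

Conversely, assume (i) and (ii). The derivation $\hat D=0\oplus D$ splits $K_A$ by (\ref{ext}), so it suffices to prove that $G_{\hat D}.\mu$ is closed. Suppose not, and let $X$ be a maximizer in Theorem \ref{kempf}. The squares in $A$ span an ideal with zero product, so $\rg$ is a Lie algebra. The filtration of $X$ is invariant under the $L_x$, $x\in\rg$, so the part $J$ of $\rg$ of positive $X$-degree is an ideal of $\rg$. For large $c$, the ideal $J\oplus\ngo$ is the positive part of the multiplicative operator $X+c\hat D$. It is therefore nilpotent, and $J=0$. Both terms on the right of
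$$
0=\tr(\hat D-I)X=-\tr X|_\rg+\tr(D-I)X|_\ngo
$$
are thus nonnegative, the second by Lemma \ref{K} (i). Hence $X|_\rg=0$ and $X|_\ngo\in\ggo_D$.

Let $\lambda$ be the product of $\ngo$. By (i) and \cite{KN}, $G_D.\lambda$ is closed, and by (\ref{trM}) the stabilizer of $\lambda$ in $G_D$ has finite index in $\Aut(\ngo)^D$. So (ii) implies that $G_D.(\lambda,\rho)$ is closed. Therefore $\lim t^X.\mu\in G_{\hat D}.\mu$, a contradiction.
\end{proof}

\begin{example}\label{leibex}
Let $A=\CC x\ltimes\ngo$ be the Leibniz algebra in which $\ngo$ has basis $y,z,p,q$ and
$$
yz=p,\quad zy=q,\quad xy=-yx=y,\quad xz=-zx=-z,\quad px=-qx=p+q .
$$
For a suitable inner product, $\ngo$ is a soliton with $D=\frac15(3,3,6,6)$. The identity component of $\Aut(\ngo)^D$ consists of the diagonal matrices $(s,t,st,st)$, which fix $\rho$. So $A$ is distinguished by Theorem \ref{leib}.

Give $A$ a soliton inner product, and suppose that $\ngo$ is a critical point for its restriction. By (\ref{ext}), $M_\ngo$ is a multiple of $M_\mu|_\ngo$. Since $\Theta|_\ngo$ is traceless, (\ref{restr}) gives $\Theta|_\ngo=0$. As in the proof of Proposition \ref{block}, $\ngo$ is then completely reducible under $\ngo^\perp$. This is impossible: on $\CC p\oplus\CC q$, an element outside $\ngo$ acts by zero on the left and by a nonzero nilpotent operator on the right. So the change of inner product in Proposition \ref{leibnil} cannot be avoided.
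\end{example}

\begin{remark}
Two questions are left open here. For varieties which are neither commutative nor anticommutative, we have no description of condition (a) by identities; triality is sufficient, and the conclusion of Lemma \ref{two} is necessary but not sufficient (Example \ref{notsuff}). We also do not know whether (a) alone forces the nilradical of every soliton to be distinguished.
\end{remark}

\end{document}
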